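\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\SExt}{\mathcal{E}xt}
\newcommand{\SHom}{\mathcal{H}om}
\newcommand{\RD}{\mathsf{R}}
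\newcommand{\LD}{\mathsf{L}}
\newcommand{\DCAT}{\mathsf{D}}
\newcommand{\DQ}{\mathsf{D}_{\mathrm{QCoh}}}
\newcommand{\MOD}[1]{\mathbf{Mod}({#1})}
\newcommand{\AB}{\mathbf{Ab}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}

\title{Cohomology and base change without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Cohomology and base change is shown to hold for a flat coherent sheaf along
  any finite type morphism of noetherian algebraic stacks, provided only that
  the Ext-sheaves in its statement are coherent. This removes the
  separatedness and properness hypotheses from a theorem of Hall. Over an
  arbitrary ring, we give a necessary and sufficient condition for Mumford's
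  lemma, which also removes the noetherian hypothesis. Over a noetherian
  scheme of finite dimension, we find the optimal bound on the degrees in
  which coherence has to be assumed.
\end{abstract}
\maketitle

\section*{Introduction}
This paper is about cohomology and base change in the following situation.
\begin{itemize}
\item[$(*)$] $f\colon X\to S$ is a morphism of algebraic stacks that is locally
  of finite presentation, $\M\in\DQ(X)$ is a pseudo-coherent complex, and $\N$
  is a finitely presented $\Orb_X$-module, flat over $S$, whose support is
  quasicompact over $S$.
\end{itemize}
Put $\SExt^q(f;\M,\N)=\cH^q(\RD f_*\RD\SHom_{\Orb_X}(\M,\N))$. A morphism
$g\colon T\to S$, with projections $f_T\colon X_T\to T$ and
$g_X\colon X_T\to X$, gives base change maps
\[
  b^q(T)\colon g^*\SExt^q(f;\M,\N)\to\SExt^q(f_T;\LD g_X^*\M,g_X^*\N).
\]

\begin{mainthm}\label{main:bc}
  In the situation $(*)$, suppose that $S$ is locally noetherian and that
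  $\SExt^i(f;\M,\N)$ is coherent for every $i$. More generally, let $S$ be
  any algebraic stack with a smooth cover by affine schemes over which the
  equivalent conditions of Theorem~\ref{main:mumford} hold. Let $q\in\Z$, and
  let $s\in|S|$ be a point at which $b^q(s)$ is surjective.
  \begin{enumerate}
  \item The point $s$ has an open neighbourhood $U$ such that $b^q(T)$ is an
    isomorphism for every morphism of algebraic stacks $T\to U$.
  \item The map $b^{q-1}(s)$ is surjective if and only if $\SExt^q(f;\M,\N)$
    is locally free of finite rank near $s$.
  \end{enumerate}
  Moreover, for every $i$, the dimension of $\Ext^i$ on the fibres of $f$ is a
  finite and upper semicontinuous function on $|S|$.
\end{mainthm}

J.~Hall \cite[Thm.~A]{Hall} proved cohomology and base change when $S$ is
locally noetherian, $f$ is separated, and $\N$ has proper support. In
Theorem~\ref{main:bc} there is no condition on the diagonal of $f$, on its
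cohomological dimension, or on the direct images of other sheaves.

For schemes, one argues with Mumford's lemma \cite[\S5]{Mum}. It constructs a
complex of finite projective modules by descending induction from the highest
nonzero cohomology group. On a stack there is often no highest group. Hall
gets around this by duality, for $f$ proper and $S$ noetherian with a
dualizing complex \cite[Thm.~B]{Hall}. The next theorem says exactly when the
conclusion of Mumford's lemma holds. For $S=\spec A$, consider the functors
\[
  E^q\colon\MOD{A}\to\MOD{A},\qquad
  E^q(I)=\Ext^q_{\Orb_X}(\M,\N\otimes_AI).
\]
Following M.~Auslander \cite{Aus}, a functor is called \emph{coherent} if it
is the cokernel of a map $\Hom_A(Q_2,-)\to\Hom_A(Q_1,-)$.

\begin{mainthm}\label{main:mumford}
  In the situation $(*)$, let $S=\spec A$, where $A$ is any ring. The
  following conditions are equivalent.
  \begin{enumerate}
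  \item For every $q$, the natural map $E^q(A[[z]])\to E^q(A)[[z]]$ is
    bijective.
  \item For every $q$, the functor $E^q$ is coherent.
  \item There are a bounded below complex $P$ of finite free $A$-modules and
    an isomorphism of $\delta$-functors $E^*(-)\cong H^*(P\otimes_A-)$.
  \end{enumerate}
  If $A$ is a coherent ring (e.g., noetherian), they are also equivalent to:
  \begin{enumerate}
    \setcounter{enumi}{3}
  \item For every $q$, the $A$-module $\Ext^q_{\Orb_X}(\M,\N)$ is finitely
    presented.
  \end{enumerate}
\end{mainthm}

Condition (1) is the theorem on formal functions for the single base change
$A\to A[[z]]$. Condition (3) says that the pseudo-coherent complex
$\Hom_A(P,A)$ corepresents the functors $E^q$. It implies that $P\otimes_AB$
computes the Ext-groups over every $A$-algebra $B$.

If $f$ is separated and $\N$ has proper support, then (2) holds over any ring
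by \cite[Thm.~C]{Hall}. So Theorem~\ref{main:bc} contains Hall's theorem and
extends it to arbitrary bases. Non-separated examples over arbitrary bases
come from the next result. An algebraic stack of finite type over a noetherian
ring is \emph{cohomologically proper} if all of its coherent sheaves have
finitely generated cohomology modules. One example is
$[\spec R/G]\to\spec R^G$, for a reductive group $G$ acting on a finitely
generated algebra $R$ over a field of any characteristic \cite[\S2]{AHL}.

\begin{mainthm}\label{main:cp}
  Let $X_0$ be cohomologically proper over a noetherian ring $A_0$, let $A$ be
  any $A_0$-algebra, and put $X=X_0\otimes_{A_0}A$. Let $\N$ be a finitely
  presented $\Orb_X$-module that is flat over $A$, and let $\M\in\DQ(X)$. Then
  the functors $E^q$ preserve products. Consequently:
  \begin{enumerate}
  \item if $\M$ is pseudo-coherent, the conditions of
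    Theorem~\ref{main:mumford} hold;
  \item if $\M$ is a quasicoherent sheaf, the functor
    $T\mapsto\Hom_{\Orb_{X_T}}(g_X^*\M,g_X^*\N)$ on $A$-schemes is represented
    by $\spec\Sym Q$ for an $A$-module $Q$, which is finitely presented if
    $\M$ is.
  \end{enumerate}
\end{mainthm}

Over a base of finite dimension, only finitely many Ext-sheaves matter for a
given $q$.

\begin{mainthm}\label{main:range}
  In the situation $(*)$, let $S$ be a locally noetherian scheme of dimension
  at most $d$, and let $q\in\Z$. If $\SExt^i(f;\M,\N)$ is coherent for all
  $i\leq q+d$, then assertions \textup{(1)} and \textup{(2)} of
  Theorem~\ref{main:bc} hold at every point $s$ where $b^q(s)$ is surjective.
\end{mainthm}

The bound is optimal for all $q$ and all $d\geq1$. In Example~\ref{ex:sharp},
assertion (1) fails although $\SExt^i(f;\M,\N)=0$ for every $i\neq q+d$.

The functors $E^q$ are computed by a bounded below complex of flat modules,
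but Theorem~\ref{main:mumford} is false for general complexes of this kind,
even over a regular noetherian ring (Example~\ref{ex:nagata}). What the
geometry adds is that each $E^q$ is defined over a finitely generated subring
of $A$, depending on $q$. Such subrings have finite dimension, and we use this
to show that the $E^q$ are constructible (Proposition~\ref{prop:constr}). We
then prove a Nakayama lemma for constructible functors over any ring
(Proposition~\ref{prop:nakayama}). Finally we work upwards from the lowest
degree, with ultrapowers of local rings in place of completions
(Theorem~\ref{thm:flat}).

\subsection*{Relation with other work}
The theorem for proper schemes is due to A.~Grothendieck \cite[III.7.7]{EGA}.
For stacks, S.~Brochard \cite[App.]{Bro} treated the tame case and bases of
finite global dimension, and proved semicontinuity without tameness. M.~Olsson
studied base change for Ext-groups on proper stacks over an integral base
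\cite[App.~B]{AOV}. The use of coherent functors in this problem is due to
Hall \cite{Hall}. Theorem~\ref{main:cp} is a non-separated counterpart of
\cite[Thms.~C and~D]{Hall}, and part (2) is deduced as it is there.

Several later results go beyond proper morphisms. For a cohomologically proper
stack $X$ over a noetherian ring, Hall and D.~Rydh \cite[\S4]{HR} prove that
Ext-functors are coherent if $\DQ(X)$ is compactly generated. That hypothesis
fails for $B\mathrm{GL}_2$ in positive characteristic \cite{HNR}.
D.~Halpern-Leistner and A.~Preygel \cite{HLP} study left adjoints to
$\LD f^*$, which corepresent the $E^q$ when $\N=\Orb_X$. They work over
noetherian bases, with morphisms whose higher direct images universally
preserve coherence. Hall and O.~Li \cite{HL} prove finiteness theorems over
arbitrary bases for proper and cohomologically proper morphisms, either in
finite cohomological dimension or after twisting by a relatively compact
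perfect complex. These results all require finiteness for every coherent
sheaf, whereas Theorems~\ref{main:bc}, \ref{main:mumford}
and~\ref{main:range} involve only the pair $(\M,\N)$. On the other hand,
\cite[Thm.~B]{Hall} and \cite{HR} allow $\N$ to be a complex, and we do not.

Some of our tools are borrowed. Testing finiteness on products of copies of
the ring goes back to R.~Bieri and B.~Eckmann \cite{BE} and K.~Brown
\cite{Brown}. The link between products and Mittag-Leffler conditions is due
to M.~Raynaud and L.~Gruson \cite{RG}. Our arguments with Koszul complexes are
modelled on the Auslander--Buchsbaum formula for complexes; see \cite{FI}.
Solving a finitely solvable linear system in an ultrapower is a standard
device from model theory.

\subsection*{Assumptions, conventions, and notations}
Rings are commutative. Diagonals of algebraic stacks are quasicompact and
quasiseparated. Sheaves live on the lisse-\'etale site, and derived categories
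and derived pullbacks are as in \cite{Ols} and \cite[\S1]{Hall}. An object of
$\DQ(X)$ is \emph{pseudo-coherent} if it is locally isomorphic to a bounded
above complex of finite free modules. On a noetherian stack these are the
objects of $\DCAT^-_{\mathrm{Coh}}(X)$. We write $\kappa(\fp)$ for the residue
field of a prime $\fp$, and $I^\Lambda$ for the product of copies of $I$
indexed by a set $\Lambda$. A Koszul complex on $m$ elements sits in degrees
$0,\dots,m$.

We use Lazard's theorem \cite{Laz} in two forms: a flat module is a directed
colimit of finite free modules, and a map from a finitely presented module to
a flat module factors through a finite free module. We also use Watts's
theorem \cite[Thm.~6]{Watts}: a left exact additive functor $\MOD{A}\to\AB$
that preserves products is isomorphic to $\Hom_A(Q,-)$ for some $Q$. If the
functor also preserves filtered colimits, then $Q$ is finitely presented.

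\tableofcontents

\section{Ext-functors and flat complexes}\label{sec:flat}
Let $A$ be a ring. A \emph{flat complex} is a bounded below complex
$(K,\partial)$ of flat $A$-modules. It is a \emph{finite free complex} if each
term is free of finite rank. For a module or a bounded complex $Y$, put
\[
  F^i_K(Y)=H^i(K\otimes_AY).
\]
We omit $K$ when it is clear. The $F^i$ form a cohomological functor on
$\DCAT^b(A)$. On modules they are $A$-linear, and they commute with filtered
colimits and with tensor products by flat modules. We write $F^i=0$ to mean
that $F^i$ vanishes on all modules; in that case $F^{i+1}$ is left exact. The
truncation triangles of $Y$ give the following lemma.

\begin{lem}\label{lem:trunc}
  Let $K$ be a flat complex and $Y$ a bounded complex.
  \begin{enumerate}
  \item $F^n(Y)$ has a finite filtration whose graded pieces are subquotients
    of the modules $F^{n-b}(H^bY)$.
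  \item If $H^bY=0$ for $b<a$, and $F^i(H^bY)=0$ for all $i<n$ and all $b$,
    then $F^{n+a}(Y)\cong F^n(H^aY)$.
  \end{enumerate}
\end{lem}

We say that $F^i$ \emph{descends} to a subring $A_0\subseteq A$ if it is
isomorphic to the composite of restriction of scalars with an additive functor
$F_0^i\colon\MOD{A_0}\to\AB$ that preserves filtered colimits. It then
descends to every larger subring. We call $K$ \emph{approximable} if each
$F^i$ descends to some finitely generated subring. The next proposition is all
that the proof of Theorem~\ref{main:mumford} needs to know about stacks.

\begin{prop}\label{prop:model}
  In the situation $(*)$, let $S=\spec A$. There is an approximable flat
  complex $K$, with countably presented terms, such that $E^*\cong F^*_K$ as
  $\delta$-functors.
\end{prop}
\begin{proof}
  Let $j\colon X'\to X$ be a quasicompact open substack containing the support
  of $\N$. The map $\N\otimes_AI\to\RD j_*j^*(\N\otimes_AI)$ is an isomorphism,
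  as one sees on $X'$ and on the complement of the support. So we may assume
  that $X$ is quasicompact, and that $\M$ is a bounded above complex.

  For an affine scheme $U$ smooth over $X$, let $\Orb\langle U\rangle$ be the
  sheaf associated to the presheaf
  \begin{equation}\label{eq:presheaf}
    V\mapsto\bigoplus_{\Hom_X(V,U)}\Orb(V).
  \end{equation}
  Then $\Ext^i(\Orb\langle U\rangle,\cG)=H^i(U,\cG)$ for every $\Orb_X$-module
  $\cG$. Call a bounded above complex $\cC$ \emph{small} if each
  $\Ext^i(\cC,-)$ preserves filtered colimits of $\Orb_X$-modules. Cones of
  maps of small complexes are small. The \'etale cohomology of a quasicompact
  and quasiseparated algebraic space preserves filtered colimits. Hence
  $\Orb\langle U\rangle$ is small and, by the spectral sequence of a smooth
  affine cover, the functors $H^i(X,-)$ preserve filtered colimits. So do the
  local Ext-sheaves $\SExt^j(\M,-)$, since $\M$ is pseudo-coherent. By the
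  local-to-global spectral sequence, $\M$ is small.

  We construct a bounded above resolution $\cL\to\M$ whose terms are finite
  sums of sheaves $\Orb\langle U\rangle$. Suppose that the terms of degree
  $>n$ have been chosen so that the cone $\cC$ of $\cL^{>n}\to\M$ is exact in
  degrees $>n$. As $\cC$ is small, the functor
  $\Hom(\cH^n(\cC),-)=\Ext^{-n}(\cC,-)$ preserves filtered colimits. The sheaf
  $\cH^n(\cC)$ is generated by the classes of the cycles
  $(m,l)\in\M^n(V)\oplus\cL^{n+1}(V)$ for which $V$ is affine and the
  components of $l$ come from the presheaves \eqref{eq:presheaf}. Its identity
  map factors through the subsheaf generated by finitely many of these
  classes. Let $\cL^n$ be the sum of the corresponding sheaves
  $\Orb\langle V\rangle$, mapped to $\M^n$ by $m$ and to $\cL^{n+1}$ by $-l$.
  The new cone is exact in degrees $\geq n$, which completes the induction.

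  Put $K=\Hom^\bullet(\cL,\N)$. Quasicoherent sheaves have no higher
  cohomology on affine schemes, so $E^*(I)$ is the cohomology of
  $\Hom^\bullet(\cL,\N\otimes_AI)=K\otimes_AI$. Each $K^i$ is a finite sum of
  modules $\N(U)$. Such a module is flat over $A$ and finitely presented over
  the finitely presented $A$-algebra $\Orb(U)$. In particular it is countably
  presented over $A$.

  By construction, each component $\N(U)\to\N(V)$ of the differential is a
  finite sum of maps, each semilinear over some $A$-algebra homomorphism
  $\Orb(U)\to\Orb(V)$. Only finitely many algebras, homomorphisms, modules and
  semilinear maps occur in $K^{i-1}\to K^i\to K^{i+1}$, and they all descend
  to a finitely generated subring $A_0$ \cite[IV.8]{EGA}. So this diagram is
  the base change of a diagram of $A_0$-modules
  $K_0^{i-1}\xrightarrow{u}K_0^i\xrightarrow{v}K_0^{i+1}$. Define $F_0^i(I)$
  to be the image of $\ker(v\otimes I)\to\coker(u\otimes I)$. (This requires
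  neither $vu=0$ nor flatness over $A_0$.)
\end{proof}

Let $T=\spec B$ for an $A$-algebra $B$. Since $g_X$ is affine, adjunction gives
\begin{equation}\label{eq:adj}
  \Ext^q_{\Orb_{X_T}}(\LD g_X^*\M,g_X^*\N\otimes_BI)\cong E^q(I)
\end{equation}
for every $B$-module $I$. In particular the Ext-groups commute with flat base
change, $\SExt^q(f;\M,\N)$ is the quasicoherent sheaf attached to $F^q(A)$,
and $b^q(T)$ is the case $I=B$ of the natural map
\begin{equation}\label{eq:beta}
  \beta^q(I)\colon F^q(A)\otimes_AI\to F^q(I).
\end{equation}

\section{Functors that preserve products}\label{sec:products}
Let $K$ be a flat complex and $Y$ a bounded complex. For a set $\Lambda$, the
map $K\otimes_AY^\Lambda\to(K\otimes_AY)^\Lambda$ induces maps
\[
  \theta^i_{Y,\Lambda}\colon F^i(Y^\Lambda)\to F^i(Y)^\Lambda .
\]
We say that $K$ is \emph{$n$-finite on $Y$} if, for every $\Lambda$, the cone
of the map of complexes is exact in degrees $\leq n$. Equivalently,
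$\theta^i_{Y,\Lambda}$ is bijective for $i\leq n$ and injective for $i=n+1$.
We say that $K$ is \emph{finite on $Y$} if this holds for all $n$.

The cone in question is exact in both $K$ and $Y$. Hence the complexes $Y$ on
which $K$ is $n$-finite are closed under extensions, direct summands and the
shift $[-1]$. Likewise, the flat complexes that are finite on $Y$ are closed
under cones and shifts, and they include all finite free complexes. If $I$ is
a module over an $A$-algebra $B$, then $K$ is $n$-finite on $I$ if and only if
$K\otimes_AB$ is.

\begin{lem}\label{lem:transfer}
  Let $K$ be a flat complex and $I$ an $A$-module.
  \begin{enumerate}
  \item Let $\Phi\colon\MOD{A}\to\MOD{A}$ be exact and $A$-linear. If $K$ is
    $n$-finite on $I$, then it is $n$-finite on $\Phi(I)$. The converse holds
    if $\Phi$ is faithful.
  \item If $K$ has countably presented terms and $\theta^i_{I,\NN}$ is
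    bijective for all $i$, then $K$ is finite on $I$.
  \item If $I=\bigoplus_{\lambda\in\Lambda}I_\lambda$ and $K$ is finite on
    $I$, then $F^i(\prod I_\lambda)\to\prod F^i(I_\lambda)$ is bijective for
    all $i$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Write $K^{i-1}\to K^i\to K^{i+1}$ as a directed colimit of three-term
  complexes $C_j$ of finitely presented modules. Let $V_j$ be the middle
  cohomology of $C_j\otimes_AI$, and put $V=\varinjlim V_j=F^i(I)$. Tensoring
  with a finitely presented module preserves products, so
  $\theta^i_{I,\Lambda}$ is the map $\varinjlim(V_j^\Lambda)\to V^\Lambda$. We
  claim that it is injective for all $\Lambda$ if and only if
  \begin{itemize}
  \item[(a)] for each $j$ there is $j'\geq j$ such that
    $\ker(V_j\to V_{j'})=\ker(V_j\to V_{j''})$ for all $j''\geq j'$.
  \end{itemize}
  Sufficiency is clear. For necessity, use the tautological family indexed by
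  $\Lambda=\ker(V_j\to V)$. Taking $\Lambda=V$ shows in the same way that the
  map is surjective for all $\Lambda$ if and only if some $V_j\to V$ is
  surjective. When (a) holds, this is equivalent to
  \begin{itemize}
  \item[(b)] there is $j$ such that for each $j'\geq j$ there is $j''\geq j'$
    with $\im(V_j\to V_{j''})=\im(V_{j'}\to V_{j''})$.
  \end{itemize}

  For (1), note that $C_j\otimes_A\Phi(I)\cong\Phi(C_j\otimes_AI)$. So
  replacing $I$ by $\Phi(I)$ replaces the system $(V_j)$ by $(\Phi V_j)$. The
  equalities in (a) and (b) are preserved by $\Phi$, and they are reflected if
  $\Phi$ is faithful.

  For (2), we can take the index set to be $\NN$. If (a) fails at $j$, choose
  for each $m\geq j$ an element of $\ker(V_j\to V)$ that survives in $V_m$.
  This family contradicts the injectivity of $\theta^i_{I,\NN}$. If no
  $V_m\to V$ is surjective, choose $v_m\in V$ outside the image of $V_m$. This
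  family contradicts surjectivity.

  The map in (3) is a retract of $\theta^i_{I,\Lambda}$.
\end{proof}

By (1), if $K$ is finite on $A$, then it is finite on every flat module, and
hence on every bounded complex of flat modules. In particular, finiteness on
the base ring is preserved by localization.

A \emph{Mumford complex} for $K$ is a finite free complex $P$ with a chain map
$P\to K$ that induces isomorphisms $F^i_P\cong F^i_K$ for all $i$.

\begin{lem}\label{lem:extend}
  Let $K$ be a flat complex. A chain map from a complex $P^a\to\dots\to P^n$
  of finite free modules to the stupid truncation $\dots\to K^{n-1}\to K^n$
  extends, by adding terms in degrees $>n$, to a map from a finite free
  complex to $K$.
\end{lem}
\begin{proof}
  The induced map $\coker(P^{n-1}\to P^n)\to K^{n+1}$ factors through a finite
  free module, which we take as $P^{n+1}$. Now repeat.
\end{proof}

The next statement is formal, and results of its kind are known (compare
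\cite[\S3]{Hall} and \cite[\S17.2]{SAG}). We prove the version that we need.

\begin{prop}\label{prop:formal}
  If all the functors $F^i_K$ preserve products, then $K$ has a Mumford
  complex. This applies in particular if $K$ is finite on every module.
\end{prop}
\begin{proof}
  The second assertion follows from the first by
  Lemma~\ref{lem:transfer}(3). We claim that if $F^i_K=0$ for $i<n$, then
  there is a map to $K$ from a finite free complex in degrees $\geq n$ whose
  cone $C$ has $F^i_C=0$ for $i\leq n$.

  We may take $n=0$. By Watts's theorem, $F^0_K=\Hom_A(Q,-)$ with $Q$ finitely
  presented. Choose a finite free presentation
  $L_1\xrightarrow{\delta}L_0\to Q\to0$ and put $R=\ker\delta$. Represent the
  universal class by a cycle in $K^0\otimes Q$, and lift it to
  $\phi^0\in K^0\otimes L_0$. Then $\partial\phi^0=\delta\phi^1$ for some
  $\phi^1\in K^1\otimes L_1$. Since $K^2$ is flat, $\partial\phi^1$ lies in
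  $K^2\otimes R_0$ for a finitely generated submodule $R_0\subseteq R$.

  Let $R'$ be finitely generated with $R_0\subseteq R'\subseteq R$. Choose a
  finite free module $L_2$ mapping onto $R'$, and lift $\partial\phi^1$ to
  $\phi^2\in K^2\otimes L_2$. View $\phi^i$ as a map $L_i^\vee\to K^i$.
  Lemma~\ref{lem:extend} extends $L_0^\vee\to L_1^\vee\to L_2^\vee$ to a
  finite free complex $P(R')$ mapping to $K$. This map is an isomorphism on
  $F^0$, and
  \[
    F^1_{P(R')}(I)=\coker\bigl(\Hom_A(L_0,I)\to\Hom_A(L_1/R',I)\bigr).
  \]
  Its cone $C$ therefore has $F^i_C=0$ for $i<0$, and $F^0_C$ is
  \[
    G_{R'}=\ker\bigl(\phi^1\colon F^1_{P(R')}\to F^1_K\bigr).
  \]
  So $G_{R'}$ is left exact. It preserves products and filtered colimits, so
  it is corepresented by a finitely presented module $Q_{R'}$. As $R'$ grows,
  the $G_{R'}$ form a decreasing family of subfunctors of $G_{R_0}$, and the
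  $Q_{R'}$ form a directed system of quotients of $Q_{R_0}$.

  An element $x\in\bigcap_{R'}G_{R'}(I)$ is represented by a map $L_1/R\to I$.
  Embed $I$ in an injective module $I'$. As $L_1/R\subseteq L_0$, the image of
  $x$ in $G_{R_0}(I')$ is zero, and so $x=0$ by left exactness. Thus
  $\varinjlim Q_{R'}=0$. Since $Q_{R_0}$ is finitely generated, some $Q_{R'}$
  is zero. This proves the claim.

  Now suppose that $P_n\to K$ is a map from a finite free complex whose cone
  $C_n$ has $F^i_{C_n}=0$ for $i<n$. For $n\ll0$ we can take $P_n=0$. The
  functors $F^i_{C_n}$ preserve products, so the claim provides a map
  $P'\to C_n$. Let $P_{n+1}$ be the cone of the induced map $P'[-1]\to P_n$.
  Then $P_n\to K$ extends to $P_{n+1}\to K$, with cone isomorphic to that of
  $P'\to C_n$. The inclusion $P_n\subseteq P_{n+1}$ is an equality in degrees
  $<n$, so the union of the $P_n$ is a Mumford complex.
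\end{proof}

\section{Constructible functors}\label{sec:constr}
A \emph{patch} at a prime $\fp$ of $A$ is an algebra $B=(A/J)_t$, where
$J\subseteq\fp$ is a finitely generated ideal and $t\notin\fp$. The patches at
$\fp$ form a filtered system with colimit $\kappa(\fp)$. Their spectra form a
basis of neighbourhoods of $\fp$ in the constructible topology on $\spec A$.
Recall that this topology is compact, and that a subset which is closed in it
and stable under specialization is Zariski closed
\cite[Tags 0901, 0903]{Stacks}.

A flat complex is \emph{constructible} if, for every $i$ and $\fp$, there are
a patch $B$ at $\fp$ and an integer $r\geq0$ such that the restriction of
$F^i$ to $B$-modules is isomorphic to $I\mapsto I^r$.

Constructibility is preserved by any base change $A\to A'$. A matrix over a
patch becomes equivalent, over a smaller patch, to a diagonal matrix with
entries $0$ and $1$. So finite free complexes are constructible. Cones of maps
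of constructible complexes are constructible as well. Indeed, by Yoneda's
lemma, maps between functors of the form $I\mapsto I^r$ are given by matrices,
and extensions of such functors split.

\begin{lem}\label{lem:vanish}
  Let $G\colon\MOD{A}\to\MOD{A}$ be a left exact $A$-linear functor that
  preserves filtered colimits. Suppose that every prime $\fp$ contains a
  finitely generated ideal $J$ such that $G$ vanishes on $(A/J)_\fp$-modules.
  Then $G=0$.
\end{lem}
\begin{proof}
  Suppose that $0\neq x\in G(I)$, and let $\fp$ be a minimal prime over the
  annihilator of $x$. The image of $x$ in $G(I)_\fp=G(I_\fp)$ is nonzero and
  is killed by a power of $J$. Hence $\Hom_A(A/J,G(I_\fp))\neq0$. By left
  exactness this module is $G(\Hom_A(A/J,I_\fp))$, which is zero.
\end{proof}

\begin{prop}\label{prop:constr}
  An approximable flat complex that is finite on $A$ is constructible.
\end{prop}
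\begin{proof}
  \emph{Step 1: $K$ is finite on $\bigoplus_{\fq\in\spec A}\kappa(\fq)$.}
  Fix $n$, and choose a finitely generated subring $A_0$ to which all $F^i$
  with $i\leq n+1$ descend. The ring $A_0$ is a quotient of a regular ring of
  some finite dimension $c$. So the maximal ideal of each of its local rings
  is generated by $c$ elements.

  Let $\Omega$ be the image of $\spec A\to\spec A_0$. Let $\mathcal V$ be the
  class of $A$-modules that, as $A_0$-modules, are direct sums of copies of
  the fields $\kappa(\fr)$ with $\fr\in\Omega$. This class contains
  $\bigoplus_\fq\kappa(\fq)$. For $\fr\in\Omega$, form the Koszul complex over
  $A\otimes_{A_0}(A_0)_\fr$ on $c$ generators of $\fr(A_0)_\fr$. Its
  cohomology modules are $\kappa(\fr)$-vector spaces, and the top one is
  $A\otimes_{A_0}\kappa(\fr)\neq0$. Shift it so that its lowest nonzero
  cohomology lies in degree $0$, and let $Y$ be the direct sum of the
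  resulting complexes.

  Then $Y$ is a complex of flat $A$-modules in degrees $[-c,c]$, so $K$ is
  finite on $Y$. Each $H^bY$ belongs to $\mathcal V$, and $H^bY=0$ for $b<0$.
  Every $\kappa(\fr)$ with $\fr\in\Omega$ occurs in $H^0Y$. Hence each member
  of $\mathcal V$ is an $A_0$-linear retract of a direct sum of copies of
  $H^0Y$.

  We show by induction on $m\leq n$ that $K$ is $m$-finite on all members of
  $\mathcal V$. This is trivial for $m\ll0$. If it holds for $m-1$, then $K$
  is $m$-finite on $\tau^{\geq1}Y$. The triangle
  \[
    (\tau^{\geq1}Y)[-1]\to H^0Y\to Y
  \]
  shows that $K$ is $m$-finite on $H^0Y$. By Lemma~\ref{lem:transfer}(1), it
  is $m$-finite on all direct sums of copies of $H^0Y$. For $i\leq m+1$ the
  functor $F^i$ descends to $A_0$, so $\theta^i_{I,\Lambda}$ is natural for
  $A_0$-linear maps of $A$-modules. Therefore $m$-finiteness passes to
  $A_0$-linear retracts. This completes the induction, and Step~1 follows
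  because $n$ was arbitrary.

  \emph{Step 2: a basis on the fibres of a patch.}
  Fix $\fp$ and $i$, and put $k=\kappa(\fp)$. By Step~1, the map
  $F^i(k)\otimes_kk^\Lambda\to F^i(k)^\Lambda$ is surjective for all
  $\Lambda$. So $F^i(k)$ has finite dimension $r_i$. Lift a basis to $F^i(B)$
  for some patch $B$ at $\fp$. This defines a natural map
  \[
    \phi^i(I)\colon I^{r_i}\to F^i(I)
  \]
  on $B$-modules, which is bijective on $k$-vector spaces. One such vector
  space is
  \[
    R=\varinjlim_{B'}\prod_{\fq\in\spec B'}\kappa(\fq),
  \]
  where $B'$ runs over the patches at $\fp$ smaller than $B$. By Step~1 and
  Lemma~\ref{lem:transfer}(3), we have
  $\phi^i(R)=\varinjlim_{B'}\prod_\fq\phi^i(\kappa(\fq))$. Let $D_\fq$ be the
  direct sum of the kernel and the cokernel of $\phi^i(\kappa(\fq))$. Then
  $\varinjlim_{B'}\prod_{\fq\in\spec B'}D_\fq=0$. Choose an element of
  $\prod_{\fq\in\spec B}D_\fq$ whose component at $\fq$ is nonzero whenever
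  $D_\fq\neq0$. It vanishes on some $B'$. So, after shrinking $B$, the map
  $\phi^i(\kappa(\fq))$ is bijective for all $\fq\in\spec B$.

  \emph{Step 3: from fibres to all modules.}
  Let $F^i$ descend to a functor $F^i_0$ over a finitely generated subring
  $A_0$. The $r_i$ chosen elements of $F^i(B)=F_0^i(B)$ come from $F^i_0(B_0)$
  for a finitely generated $A_0$-subalgebra $B_0\subseteq B$. So $\phi^i$
  extends to a natural map $I^{r_i}\to F_0^i(I)$ on $B_0$-modules. Let
  $\fq\in\spec B$ and $\fr=\fq\cap B_0$. The extended map is bijective on the
  nonzero $\kappa(\fr)$-vector space $\kappa(\fq)$. Both sides preserve direct
  sums, so it is bijective on all $\kappa(\fr)$-vector spaces. Taking
  $J=\fr B$, we obtain:
  \begin{itemize}
  \item[$(\dagger)$] every prime $\fq$ of $B$ contains a finitely generated
    ideal $J$ such that $\phi^i$ is bijective on $(B/J)_\fq$-modules.
  \end{itemize}
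  This persists when $B$ is shrunk or $J$ is enlarged within $\fq$.

  Given $n$, choose a single patch $B$ at $\fp$ on which $(\dagger)$ holds for
  all $i\leq n+1$. Representing the chosen classes by cycles gives a chain map
  \[
    \bigoplus_{i\leq n+1}B^{r_i}[-i]\to K\otimes_AB.
  \]
  Let $C$ be its cone. For $i\leq n$, the functor $F^i_C$ is an extension of
  $\ker\phi^{i+1}$ by $\coker\phi^i$. If $F_C^{i-1}=0$, then $F^i_C$ is left
  exact, so it vanishes by $(\dagger)$ and Lemma~\ref{lem:vanish}. By
  induction, $F^i_C=0$ for all $i\leq n$. Hence $\phi^n$ is an isomorphism on
  all $B$-modules.
\end{proof}

The next result takes the place of Nakayama's lemma for half-exact functors
\cite{OB}, which needs a noetherian ring.

\begin{prop}\label{prop:nakayama}
  Let $K$ be a constructible flat complex that is finite on $A$. If
  $F^i(\kappa(\fp))=0$ for all $i\leq n$, then there is $u\notin\fp$ such that
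  $F^i$ vanishes on $A_u$-modules for all $i\leq n$.
\end{prop}
\begin{proof}
  The hypotheses are preserved by localization. By induction on $n$ and a
  shift, we may assume that $n=0$ and that $F^i=0$ for $i<0$. The set
  \[
    Z=\{\fq\in\spec A:F^0(\kappa(\fq))\neq0\}
  \]
  is open and closed in the constructible topology. If $A'$ is an $A$-algebra
  whose spectrum maps into the complement of $Z$, then $F^0$ vanishes on
  $A'$-modules, by constructibility and Lemma~\ref{lem:vanish}. So it suffices
  to show that $Z$ is closed, that is, stable under specialization. We may
  thus assume that $A$ is local with maximal ideal $\fm\notin Z$, and we must
  show that $Z$ is empty.

  Suppose not. The union of a chain of primes lies in the constructible
  closure of the chain, so $Z$ has a maximal element $\fq$ by Zorn's lemma.
  Choose a patch $(A/J)_t$ at $\fq$ on which $F^0(I)\cong I^r$. Then $r\geq1$.
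  As $\fq\neq\fm$, we may arrange that $t\in\fm$. By maximality,
  $Z\cap V(\fq+tA)$ is empty. By compactness we may enlarge $J$ within $\fq$
  so that $Z\cap V(J+tA)$ is empty. Then $F^0$ vanishes on
  $A/(J+t^mA)$-modules for all $m$, and hence on all $t$-power torsion
  $A/J$-modules.

  Let $Y$ be the tensor product of a Koszul complex on generators of $J$ with
  the complex $A\to A_t$. This is a bounded complex of flat modules, so $K$ is
  finite on $Y$. Its cohomology modules are $t$-power torsion $A/J$-modules.

  Call a module $H$ \emph{$t$-bounded} if some power of $t$ kills it. This is
  equivalent to $(H^\NN)_t=0$. The top cohomology of $Y$ surjects onto
  $(A/\fq)_t/(A/\fq)$, which is nonzero and $t$-divisible, and so is not
  $t$-bounded. Let $a$ be the least integer for which $H=H^aY$ is not
  $t$-bounded.

  The module $F^{a-b}(H^bY)$ is zero for $b\geq a$ and $t$-bounded for $b<a$.
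  By Lemma~\ref{lem:trunc}(1), $F^a(Y)$ is $t$-bounded. On the other hand, the
  lowest nonzero cohomology of $(Y^\NN)_t$ is the $(A/J)_t$-module
  $(H^\NN)_t$, in degree $a$. Lemma~\ref{lem:trunc}(2) now gives the
  contradiction
  \[
    0=\bigl(F^a(Y)^\NN\bigr)_t\cong F^a\bigl((Y^\NN)_t\bigr)
    \cong F^0\bigl((H^\NN)_t\bigr)\cong\bigl((H^\NN)_t\bigr)^r\neq0.\qedhere
  \]
\end{proof}

\section{Corepresentability of Ext-functors}\label{sec:corep}
We can now characterize the flat complexes for which Mumford's lemma holds.

\begin{thm}\label{thm:flat}
  A flat complex over a ring $A$ has a Mumford complex if and only if it is
  constructible and finite on $A$.
\end{thm}
\begin{proof}
  Finite free complexes have both properties, so the conditions are necessary.
  For the converse we begin with local rings.

  \emph{Step 1: local rings.} We prove the following by induction on $n$: if
  $A$ is local, and $K$ is a constructible flat complex in degrees $\geq0$
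  that is finite on $A$, then $K$ is $n$-finite on every module. This is
  trivial for $n=-2$. Assume it for $n-1$, over all local rings.

  Let $k$ be the residue field of $A$. The subspace
  $F^0(k)\subseteq K^0\otimes_Ak$ has finite dimension $r$. Choose a linear
  map $\bar\lambda\colon K^0\otimes_Ak\to k^r$ that is injective on it. We
  shall lift $\bar\lambda$ after extending $A$.

  Write $K^0=\varinjlim_{j\in D}L_j$, with $D$ a directed set and each $L_j$
  finite free. Lift each composite $L_j\to K^0\otimes_Ak\to k^r$ to a map
  $\lambda_j\colon L_j\to A^r$; the lifts need not be compatible. Let $\omega$
  be an ultrafilter on $D$ containing all the sets $\{j:j\geq j_0\}$, and let
  \[
    \Phi(I)=\varinjlim_{D'\in\omega}I^{D'}
  \]
  be the ultrapower functor. It is exact and $A$-linear, and it is faithful
  because $I$ embeds in $\Phi(I)$. The ring $A'=\Phi(A)$ is local with residue
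  field $k'=\Phi(k)\supseteq k$, and each $\Phi(I)$ is an $A'$-module.

  Given $x\in K^0$, choose a preimage in some $L_{j_0}$, and let $x_j$ be its
  image in $L_j$ for $j\geq j_0$. Two choices give the same $x_j$ for all
  sufficiently large $j$. So $x\mapsto(\lambda_j(x_j))_{j\geq j_0}$ is a
  well-defined $A$-linear map $K^0\to(A')^r$. Put $K'=K\otimes_AA'$. As $K'$
  lies in degrees $\geq0$, we obtain a chain map
  \[
    \lambda\colon K'\to(A')^r[0],\qquad
    \lambda\otimes_{A'}k'=\bar\lambda\otimes_kk'.
  \]

  The complex $K'$ is constructible, and it is finite on $A'$ by
  Lemma~\ref{lem:transfer}(1). The same then holds for
  $C=\operatorname{cone}(\lambda)[-1]$, which lies in degrees $\geq0$. By the
  choice of $\bar\lambda$ we have $F^0_C(k')=0$.
  Proposition~\ref{prop:nakayama} gives $F^0_C=0$. Thus $C^0\to C^1$ is
  universally injective, and its cokernel is flat. Therefore
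  \[
    \bar C=(C^1/C^0\to C^2\to C^3\to\cdots)
  \]
  is a flat complex in degrees $\geq1$ with $F^*_{\bar C}\cong F^*_C$. The
  inductive hypothesis applies to $\bar C[1]$, so $C$ is $n$-finite on every
  $A'$-module. By the termwise split sequence $0\to(A')^r[-1]\to C\to K'\to0$,
  so is $K'$. Hence $K$ is $n$-finite on $\Phi(I)$ for every $A$-module $I$.
  By Lemma~\ref{lem:transfer}(1), it is $n$-finite on $I$.

  \emph{Step 2: arbitrary rings.} Let $K$ be constructible and finite on $A$.
  Fix $n$ and a prime $\fp$. By Step~1 (applied to a shift) and
  Proposition~\ref{prop:formal}, the complex $K_\fp$ has a Mumford complex.
  Its terms of degree $\leq n+3$, together with their maps to $K_\fp$, are
  defined over $A_u$ for some $u\notin\fp$. By Lemma~\ref{lem:extend} they
  extend to a map $P\to K_u$ from a finite free complex over $A_u$.

  The cone $C$ of this map is constructible and finite on $A_u$, and
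  $F^i_C(\kappa(\fp))=0$ for $i\leq n+1$. By Proposition~\ref{prop:nakayama},
  we may change $u$ so that $F^i_C=0$ for $i\leq n+1$. Then
  $F^i_P\cong F^i_K$ on $A_u$-modules for $i\leq n+1$, so $K$ is $n$-finite on
  all $A_u$-modules.

  Choose finitely many such elements $u$ that generate the unit ideal. The
  functor $I\mapsto\bigoplus_uI_u$ is exact and faithful, so $K$ is $n$-finite
  on every $A$-module by Lemma~\ref{lem:transfer}(1). As $n$ was arbitrary,
  Proposition~\ref{prop:formal} applies to $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:mumford}]
  Let $K$ be as in Proposition~\ref{prop:model}. The map in (1) is
  $\theta^q_{A,\NN}$. If (1) holds, then $K$ is finite on $A$ by
  Lemma~\ref{lem:transfer}(2), and constructible by
  Proposition~\ref{prop:constr}. Theorem~\ref{thm:flat} gives (3).

  If (3) holds, put $L_i=(P^i)^\vee$. Then $E^q$ is the cokernel of
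  \[
    \Hom_A(L_{q-1},-)\to\Hom_A(\coker(L_{q+1}\to L_q),-),
  \]
  which gives (2). Coherent functors preserve products, so (2) implies (1).

  Let $A$ be coherent. Then (3) clearly implies (4). Moreover $A^\NN$ is flat
  \cite[Thm.~2.1]{Chase}, so the map in (1) is
  $E^q(A)\otimes_AA^\NN\to E^q(A)^\NN$. It is bijective when $E^q(A)$ is
  finitely presented. So (4) implies (1).
\end{proof}

\begin{ex}\label{ex:nagata}
  Constructibility cannot be omitted from Theorem~\ref{thm:flat}. Let $k$ be a
  field. Let $A$ be the localization of $k[x_{n,j}:1\leq j\leq n]$ at the
  complement of the union of the ideals $(x_{n,1},\dots,x_{n,n})$. This is
  Nagata's regular noetherian domain of infinite dimension
  \cite[App.~A1, Ex.~1]{Nag}, and those ideals generate its maximal ideals
  $\fm_n$. Let $K$ be the direct sum over $n\geq1$ of the Koszul complexes on
  $x_{n,1},\dots,x_{n,n}$. Then $H^0(K)=0$ and $H^n(K)=A/\fm_n$ for $n\geq1$.
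  These modules are finitely presented and each $A^\Lambda$ is flat, so $K$ is
  finite on $A$. But $F^0(\kappa(\fp))\neq0$ exactly when $\fp$ is maximal,
  and the maximal ideals are dense. So $\beta^0$ is surjective at the generic
  point but on no nonempty open set, and $K$ has no Mumford complex.
\end{ex}

\section{Applications}
\subsection{Cohomologically proper stacks and Hom-spaces}
The following lemma is elementary; see \cite{HLP,HL} for related statements.

\begin{lem}\label{lem:cp}
  If $X_0$ is cohomologically proper over a noetherian ring $A_0$, then
  $X_0\otimes_{A_0}A_1$ is cohomologically proper over $A_1$ for every
  finitely generated $A_0$-algebra $A_1$.
\end{lem}
\begin{proof}
  The case of a quotient ring is clear, so let $A_1=A_0[x]$. Let $\cG$ be a
  quasicoherent $\Orb_{X_0}[x]$-module of finite type. It is generated by a
  coherent $\Orb_{X_0}$-submodule $\cG_0$ \cite[15.4]{LMB}. Put
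  $\cG_m=\sum_{j\leq m}x^j\cG_0$. The maps
  $x\colon\cG_m/\cG_{m-1}\to\cG_{m+1}/\cG_m$ are surjective, so they are
  bijective for all large $m$. For large $m$, the sequence
  \[
    0\to\cG_{m-1}\otimes_{A_0}A_1
    \xrightarrow{\,1\otimes x-x\otimes1\,}\cG_m\otimes_{A_0}A_1\to\cG\to0
  \]
  is therefore exact, as one sees by filtering by degree. The cohomology
  modules of the first two terms are finitely generated over $A_1$, and so are
  those of $\cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:cp}]
  By Lemma~\ref{lem:cp} and \cite[IV.8.5, IV.11.2.6]{EGA}, applied to a smooth
  presentation, we may replace $A_0$ by a finitely generated $A_0$-algebra and
  assume that $\N=h^*\N_0$. Here $h\colon X\to X_0$ is the projection, and
  $\N_0$ is coherent and flat over $A_0$.

  Let $(I_\lambda)$ be a family of $A$-modules, and let $\cC$ be the cone of
  \[
    \N\otimes_A\textstyle\prod I_\lambda\to\prod(\N\otimes_AI_\lambda),
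  \]
  where the last product is formed in $\DCAT(X)$. Then
  $\cC\in\DCAT^{\geq-1}(X)$. We must show that $\Ext^n(\M,\cC)=0$ for all $n$
  and all $\M\in\DQ(X)$.

  Let $\M_0$ be a coherent sheaf on $X_0$. The modules $\Ext^q(\M_0,\N_0)$ are
  finitely generated, by the local-to-global spectral sequence. By
  Theorem~\ref{main:mumford}, the functors $\Ext^q(\M_0,\N_0\otimes_{A_0}-)$
  preserve products. So \eqref{eq:adj} gives $\Ext^n(\LD h^*\M_0,\cC)=0$ for
  all $n$.

  We show by induction on $n$ that $\Ext^n(-,\cC)$ vanishes on
  $\DQ^{\leq0}(X)$. This is clear for $n\leq-2$. If it holds for $n-1$, then
  $\Ext^n(-,\cC)$ vanishes on $\DQ^{\leq-1}(X)$, so it is enough to treat a
  quasicoherent sheaf $\M$. The sheaf $h_*\M$ is the union of its coherent
  subsheaves $\M_\alpha$ \cite[15.4]{LMB}. As $h$ is affine, the cone of
  $\bigoplus_\alpha\LD h^*\M_\alpha\to\M$ lies in $\DQ^{\leq-1}(X)$. Hence
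  $\Ext^n(\M,\cC)=0$. This settles all bounded above complexes. A general $\M$
  is the homotopy colimit of the $\tau^{\leq m}\M$, so the $E^q$ always
  preserve products.

  Assertion (1) follows at once. In (2), the functor $E^0$ is left exact, so
  $E^0=\Hom_A(Q,-)$ by Watts's theorem. By \eqref{eq:adj}, the functor in (2)
  sends $\spec B$ to $\Hom_A(Q,B)$. It is a Zariski sheaf, so it is
  represented by $\spec\Sym Q$. If $\M$ is finitely presented, then $E^0$
  preserves filtered colimits, so $Q$ is finitely presented.
\end{proof}

\subsection{Cohomology and base change}
For a flat complex $K$, put $W^q=\coker(\partial^q\colon K^q\to K^{q+1})$. The
maps \eqref{eq:beta} are governed by these modules in the classical way
\cite[III.7.4]{EGA}.

\begin{lem}\label{lem:exchange}
  There is a natural isomorphism $\coker\beta^q(I)\cong\Tor_1^A(W^q,I)$. If
  $W^q$ is flat, then $\beta^q(I)$ is bijective and
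  $\coker\beta^{q-1}(I)\cong\Tor_1^A(F^q(A),I)$ for all $I$.
\end{lem}
\begin{proof}
  Both sides of the first isomorphism are the quotient of
  $\ker(\partial^q\otimes I)$ by the image of $(\ker\partial^q)\otimes I$. If
  $W^q$ is flat, then so is $\im\partial^q$, and
  $(\ker\partial^q)\otimes I=\ker(\partial^q\otimes I)$. So $\beta^q(I)$ is
  bijective. The last assertion follows from the first and the exact sequence
  $0\to F^q(A)\to W^{q-1}\to\im\partial^q\to0$.
\end{proof}

The next proposition is the substance of Theorem~\ref{main:range}. It does not
depend on \S\S\ref{sec:products}--\ref{sec:corep}.

\begin{prop}\label{prop:range}
  Let $A$ be a noetherian ring of dimension at most $d$, and let $K$ be a flat
  complex such that $F^i(A)$ is finitely generated for all $i\leq q+d$. Then
  the set $U$ of primes $\fp$ for which $\beta^q(\kappa(\fp))$ is surjective
  is open, and $W^q$ is flat over $U$.
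\end{prop}
\begin{proof}
  For a prime $\fp$, put $B=A/\fp$, and let $Y$ be a Koszul complex on
  generators of $\fp$. Then $F^i(Y)$ is finitely generated for $i\leq q+d$,
  and the $H^bY$ are finitely generated $B$-modules. The least $e$ with
  $(H^eY)_\fp\neq0$ is $\depth A_\fp$, so $e+\dim B\leq d$.

  \emph{Step 1: for $n\leq q$, the functor $F^n$ preserves finite generation.}
  We use induction on $n$. By half-exactness it is enough to treat $F^n(B)$.
  The module $H^eY$ contains a copy of $B$. This gives a map
  $B[-e]\to\tau^{\geq e}Y$ whose cone has finitely generated cohomology,
  concentrated in degrees $\geq e$. By induction and Lemma~\ref{lem:trunc}(1),
  the map $F^n(B)\to F^{n+e}(\tau^{\geq e}Y)$ has finitely generated kernel.
  In the exact sequence
  \[
    F^{n+e}(Y)\to F^{n+e}(\tau^{\geq e}Y)\to F^{n+e+1}(\tau^{<e}Y),
  \]
  the first term is finitely generated, and the last is killed by some
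  $t\notin\fp$. So $tF^n(B)$ is finitely generated. The kernel of $t$ on
  $F^n(B)$ is a quotient of $F^{n-1}(B/tB)$, which is finitely generated by
  induction. Hence $F^n(B)$ is finitely generated.

  \emph{Step 2: the map $F^q(B)\otimes_B\kappa(\fq)\to F^q(\kappa(\fq))$ is
  surjective for all $\fq$ in a nonempty open subset of $\spec B$.} We are
  free to invert elements outside $\fp$. So we may assume that all $H^bY$ are
  free over $B$; they are then zero for $b<e$. The exact sequence
  \[
    F^{n+e-1}(\tau^{>e}Y)\to F^n(H^eY)\to F^{n+e}(Y)
  \]
  and Lemma~\ref{lem:trunc}(1) show, by induction on $n$, that $F^n(B)$ is
  finitely generated for all $n\leq m:=q+d-e$. We may assume that these
  modules are free. Cycles representing bases give a map
  $\bigoplus_{n\leq m}B^{r_n}[-n]\to K\otimes_AB$. Its cone $C$ is a flat
  complex over $B$ that is exact in degrees $\leq m$. It suffices to show that
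  $F^n_C(\kappa(\fq))=0$ for all $n\leq q$ and all $\fq\in\spec B$.

  Suppose that this fails for some $\fq$, and take $n$ minimal. Let $Y'$ be a
  Koszul complex over $B_\fq$ on generators of the maximal ideal. Its
  cohomology modules are $\kappa(\fq)$-vector spaces, and the lowest nonzero
  one lies in a degree $e'\leq\dim B\leq d-e$. By Lemma~\ref{lem:trunc}(2),
  $F_C^{n+e'}(Y')\neq0$. But $Y'$ consists of flat $B$-modules in degrees
  $\geq0$, so $C\otimes_BY'$ is exact in degrees $\leq m$. As $n+e'\leq m$,
  this is a contradiction.

  \emph{Step 3.} The functor $G=\coker\beta^q=\Tor_1^A(W^q,-)$ is half-exact,
  and it preserves finite generation by Step~1. By a theorem of A.~Ogus and
  G.~Bergman \cite[Thm.~2.1]{OB}, a linear half-exact endofunctor of the
  category of finitely generated modules over a noetherian local ring is zero
  if it kills the residue field. So $\fp\in U$ if and only if $W^q_\fp$ is
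  flat. In particular $U$ is stable under generization.

  Let $\fp\in U$. Then $G(B)$ is a finitely generated torsion $B$-module. By
  Step~2, $G(B)\otimes_B\kappa(\fq)\to G(\kappa(\fq))$ is surjective for all
  $\fq$ in a nonempty open subset of $V(\fp)$. Hence $U$ contains a nonempty
  open subset of $V(\fp)$. A subset of a noetherian spectrum with these two
  properties is open.
\end{proof}

\begin{ex}\label{ex:sharp}
  The bound $q+d$ cannot be lowered, even for smooth morphisms of complex
  varieties. Let $V$ be the $d$th power of a complex elliptic curve, where
  $d\geq1$. Let $S$ be the dual abelian variety, and let $\mathcal P$ be the
  Poincar\'e bundle on $V\times S$. A non-torsion point in each factor of $S$
  gives a Zariski dense subgroup $\Gamma\cong\Z^d$ of $S(\mathbb C)$. Let
  $V'\to V$ be the $\mathbb G_m^d$-torsor with coordinate algebra
  $\bigoplus_{\gamma\in\Gamma}\mathcal P_\gamma$. Let $f$ be the projection
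  $X=V'\times S\to S$, let $\N$ be the pullback of $\mathcal P$, and put
  $\M=\Orb_X[q]$.

  The derived direct image of $\mathcal P$ on $S$ is $\kappa(0)[-d]$
  \cite[\S13]{Mum}. By translation,
  $\RD f_*\N=\bigoplus_{\gamma\in\Gamma}\kappa(\gamma)[-d]$. So
  $\SExt^i(f;\M,\N)=0$ for all $i\neq q+d$. The target of $b^q(s)$ is
  $\bigoplus_\gamma H^0(V_{\kappa(s)},\mathcal P_{s+\gamma})$, which is
  nonzero exactly when $s\in\Gamma$. Hence $b^q(s)$ is surjective at the
  generic point of $S$, but every nonempty open set contains points where it
  is not.
\end{ex}

\begin{rem}
  Theorem~\ref{main:bc}(2) has the classical indices. In the version of
  \cite[Thm.~A]{Hall} dated March 2013, both indices read $q+1$, which is a
  slip. To see this, let $\N$ be the Poincar\'e bundle of an elliptic curve,
  and take $\M=\Orb_X[1]$, $q=0$ and $s=0$. Then $b^0(s)$ is surjective and
  $\SExt^1(f;\M,\N)=0$, but $b^1(s)$ is not surjective.
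\end{rem}

\begin{proof}[Proof of Theorems~\ref{main:bc} and~\ref{main:range}]
  The Ext-sheaves commute with flat base change, smooth morphisms are open,
  and the surjectivity of $b^q(s)$ does not depend on the field over which $s$
  is represented. So the assertions are smooth-local on $S$ and on $T$. We may
  assume that $S=\spec A$, that $s$ is a prime $\fp$, and that $T$ is affine.
  For Theorem~\ref{main:range} we localize $S$ in the Zariski topology, which
  keeps $\dim A\leq d$.

  For Theorem~\ref{main:bc}, let $K$ be the finite free complex provided by
  Theorem~\ref{main:mumford}. The function
  $\fq\mapsto\dim H^i(K\otimes_A\kappa(\fq))$ is finite and upper
  semicontinuous, which proves the last assertion. The module $W^q$ is
  finitely presented, and $\Tor_1^A(W^q,\kappa(\fp))=0$ by
  Lemma~\ref{lem:exchange}. So $W^q$ is free near $\fp$. There
  $\ker\partial^q$ is a direct summand of $K^q$, and hence $F^q(A)$ is
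  finitely presented.

  For Theorem~\ref{main:range}, let $K$ be as in Proposition~\ref{prop:model}.
  Then $W^q$ is flat near $\fp$ by Proposition~\ref{prop:range}, and $F^q(A)$
  is finitely presented by hypothesis.

  In both cases we may shrink $S$ so that $W^q$ is flat and $F^q(A)$ is
  finitely presented. By Lemma~\ref{lem:exchange}, $\beta^q(B)$ is bijective
  for every $A$-algebra $B$, which is (1). By the same lemma,
  $\beta^{q-1}(\kappa(\fp))$ is surjective if and only if
  $\Tor_1^A(F^q(A),\kappa(\fp))=0$. For a finitely presented module this means
  that it is free near $\fp$, which is (2).
\end{proof}

\end{document}
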